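\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\FQSym}{\mathbf{FQSym}}
\newcommand{\Hp}{\mathbf{H}_{lp}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\epsilon}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\oo}{\mathsf{o}}
\newcommand{\ta}{\mathtt{a}}
\newcommand{\tb}{\mathtt{b}}
\newcommand{\tf}{\mathtt{f}}

\newtheorem{defi}{\indent Definition}
\newtheorem{lemma}[defi]{\indent Lemma}
\newtheorem{prop}[defi]{\indent Proposition}
\newtheorem{theo}[defi]{\indent Theorem}
\newenvironment{proof}{{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\begin{center}
{\Large\bf Labelled posets, permutations and iterated integrals}
\end{center}
\begin{center}
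Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
Foissy and Unterberger proved that summation over linear extensions is a Hopf algebra
isomorphism from heap-ordered forests onto free quasi-symmetric functions. We study which
families of labelled posets have this property. Up to duality, such a family is one of eleven
explicit families, eight of which are new, or lies in a single exceptional class. This class
contains a continuum of solutions. All the isomorphisms we construct are defined over $\Z$.
All solutions but four give a Fourier normal ordering algorithm; for the new ones, it involves
only integrals with one level of nesting.
\end{quote}

\noindent{\bf Keywords:} Hopf algebra of free quasi-symmetric functions, heap-ordered forests,
special posets, pattern-avoiding fillings, shuffle algebra, rough paths.

\smallskip
\noindent{\bf Mathematics Subject Classification (2020):} 16T30, 06A07, 05A05, 05C05, 60L70

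\tableofcontents

\section*{Introduction}

Take smooth functions $\Gamma_1,\ldots,\Gamma_n$ and real numbers $s<t$. A partial order
$P$ on $[n]=\{1,\ldots,n\}$, written $\prec$, defines the integral
$$\bar I^{ts}_\Gamma(P)=\int_{\{u\in[s,t]^n\,\mid\, i\prec j\,\Rightarrow\, u_i>u_j\}}
d\Gamma_1(u_1)\ldots d\Gamma_n(u_n).$$
Total orders give the usual iterated integrals, and rooted forests give tree integrals. If the
domain is cut into simplices, $\bar I^{ts}_\Gamma(P)$ becomes a sum of iterated integrals, one
for each linear extension of $P$. The map $\Theta$ which sends $P$ to the sum of its linear
extensions is a Hopf algebra morphism from labelled posets onto the algebra $\FQSym$ of
permutations \cite{MR1,MR2}. It has a large kernel.

The main theorem of Foissy and Unterberger \cite{FU} states that $\Theta$ becomes an isomorphism
on the Hopf subalgebra spanned by heap-ordered forests. It is the algebraic reason why Fourier
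normal ordering \cite{U} produces rough paths. Foissy later found a second Hopf subalgebra with
the same property, spanned by plane posets \cite{F2}. With their images under the obvious
symmetries, these make six families, and we know of no other in the literature. (The isomorphism
of \cite{F1} between ordered forests and parking functions is of a different nature: it is not
given by linear extensions.)\\

Our purpose is to find out for which families of posets the theorem of \cite{FU} holds.
We only assume that the family is stable under the coproduct and that $\Theta$ maps it onto a
basis. The family of total orders is a trivial solution, which is not stable under the product.
Theorem~\ref{main} says that every other solution spans a Hopf subalgebra, and that there are
two kinds of them.
\begin{itemize}
\item Twenty-two solutions are described by forbidden subposets with at most four vertices.
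They are the six known families and sixteen families of bipartite posets.
\item Up to duality, all the remaining solutions lie in one explicit class of bipartite posets.
They agree up to degree five, and there are $2^{\aleph_0}$ of them.
\end{itemize}
In particular, the six known families are the only nontrivial solutions containing a poset with
a chain of three elements. No countable list of all solutions exists, and we do not parametrize
those of the second kind. We do prove that they are all stable under arbitrary disjoint unions.
This allows us to decide, for every solution, whether it supports Fourier normal ordering.

Several tools come from earlier work. We compute in the ring of Heaviside functions of Varchenko
and Gelfand \cite{VG}, and Lemma~\ref{elim} is a variation on their broken circuit bases. The
linear relations that we use are instances of the cyclic inclusion-exclusion of F\'eray
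\cite{Fe}, who also studied bipartite graphs as generators of word quasi-symmetric functions.
One of these relations is that of the subdivision algebra of M\'esz\'aros \cite{Me}. Our
bipartite posets are $0$--$1$ fillings of Young diagrams which avoid two $2\times2$ patterns.
Such fillings were enumerated by Postnikov, Burstein, Spiridonov and Josuat-Verg\`es
\cite{Po,Bu,Sp,JV}, and we claim no novelty for counting them.

Section 1 contains the definitions and the statement of the theorem. The families are constructed
in section 2, and the converse is proved in section 3. Its longest step is to exclude
diamond-shaped intervals, which stability under the coproduct does not forbid by itself. The last
section returns to iterated integrals.\\

{\bf Remark.} The base field $K$ is arbitrary.

\section{Labelled posets and permutations}

\subsection{Reminders on the two Hopf algebras}

A {\em labelled poset} of degree $n$ is a strict partial order $\prec$ on $[n]$. We write it as
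the set of pairs $ij$ such that $i\prec j$. A poset on any finite totally ordered set is
identified with a labelled poset by increasing relabelling. This applies to the restriction
$P|_S$ of $P$ to a subset $S$, and to the poset $P-v$ obtained by deleting a vertex. The words
{\em smaller} and {\em larger} refer to labels, whereas {\em minimal} and {\em maximal} refer to
$\prec$. A subset $S$ is {\em convex} if $i\prec j\prec k$ and $i,k\in S$ imply $j\in S$.

Labelled posets, also called special posets, span a graded connected Hopf algebra $\Hp$. The
product $PP'$ is the disjoint union in which the labels of $P'$ are larger than those of $P$.
The coproduct is
$$\Delta(P)=\sum_{I\text{ lower ideal of }P}P|_I\otimes P|_{[n]\setminus I}.$$
The Hopf algebra $\FQSym$ has as a basis the permutations $\sigma\in\Sigma_n$, $n\ge0$, written
as words. Its product is the shifted shuffle, and its coproduct is deconcatenation followed by
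standardization. Let $S_P$ be the set of permutations in which $i$ stands to the left of $j$
whenever $i\prec j$. By \cite{MR2},
$$\Theta:\Hp\longrightarrow\FQSym,\qquad P\longmapsto\sum_{\sigma\in S_P}\sigma$$
is a morphism of graded Hopf algebras, defined over $\Z$. On ordered forests, with the roots as
minimal elements, it is the morphism of \cite{FU}.

\subsection{Basic families}

\begin{defi}
A set $\C$ of labelled posets is a {\em basic family} if it is stable under restriction to convex
subsets and if $(\Theta(P))_{P\in\C}$ is a basis of $\FQSym$. It is {\em basic over $\Z$} if this
holds with integer coefficients, hence over every commutative ring.
\end{defi}

The first condition implies that $\C$ spans a sub-coalgebra of $\Hp$, and in characteristic zero
it is equivalent to this. The elements of $\C$ will be called its {\em members}. There are $n!$
members of degree $n$, so an inclusion between basic families is an equality. We say that $\C$ is
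{\em stable under disjoint unions} if it contains every disjoint union of two members, however
their labels are interleaved.\\

{\bf Notations.} The {\em dual} of a poset is obtained by reversing $\prec$. Its {\em mirror} is
the dual, relabelled by $i\mapsto n+1-i$. Both operations transform basic families into basic
families. A poset is {\em natural} if $i\prec j$ implies $i<j$. It is {\em flat} if it is natural
and has no chain of three elements; we then regard it as a bipartite graph. In degree $3$ we put
$$V=\{12,13\},\qquad \Lambda=\{13,23\},\qquad E=\{13\},$$
and in degree $4$,
$$X=\{13,24\},\qquad Y=\{14,23\},\qquad Q=\{13,14,23,24\},\qquad Q_{ij}=Q\setminus\{ij\}.$$
The mirror exchanges $V$ with $\Lambda$ and $Q_{13}$ with $Q_{24}$, and fixes the others.

Let $\N(U)$ be the set of natural posets with no convex restriction equal to $U$. Let $\B(U,U')$
be the set of flat posets with no restriction equal to $U$ or $U'$. Note that every subset of a
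flat poset is convex. For example, $\N(\Lambda)$ consists of the natural posets in which each
vertex covers at most one vertex: these are the heap-ordered forests. The family $\N(E)$ is that
of the special plane posets of \cite{F2}.

\begin{theo}\label{main}
\begin{enumerate}
\item The following eleven families are basic over $\Z$:
$$\begin{array}{c}
\N(\Lambda),\quad\N(V),\quad\N(E),\\[1mm]
\B(X,Y),\quad\B(Q,Q_{13}),\quad\B(Q,Q_{14}),\quad\B(Q,Q_{24}),\\[1mm]
\B(Q_{14},Q_{13}),\quad\B(Q_{14},Q_{24}),\quad\B(Q_{23},Q_{13}),\quad\B(Q_{23},Q_{24}).
\end{array}$$
\item The class $\B(Q,Q_{23})$ contains $2^{\aleph_0}$ families which are basic over $\Z$.
\item Let $\C$ be a basic family other than the family of total orders. Up to duality, $\C$ is
one of the eleven families above or is contained in $\B(Q,Q_{23})$.
\item Every such $\C$ spans a Hopf subalgebra of $\Hp$, which $\Theta$ maps isomorphically onto
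$\FQSym$. Moreover, $\C$ is stable under disjoint unions if and only if it is not $\N(E)$,
$\B(X,Y)$ or one of their duals.
\end{enumerate}
\end{theo}

The first line of point 1 is due to \cite{FU} and \cite{F2}. We include short proofs of it.

\section{Construction of basic families}

\subsection{An elimination lemma}

In this section the coefficients are integers. We identify $\FQSym(n)$ with the module of
functions on $\Sigma_n$, and from now on these functions are multiplied {\em pointwise}. For
$i<j$, let $x_{ij}(\sigma)$ be $1$ if $i$ stands to the left of $j$ in $\sigma$, and $0$
otherwise. For a graph $H$ on $[n]$, put $x_H=\prod_{ij\in H}x_{ij}$. Then $\Theta(P)=x_P$ for
every natural poset $P$.

Let $A,B$ be nonempty sets with $\max A<j<\min B$, and put $x_{A,B}=\prod_{a\in A,b\in B}x_{ab}$.
If all of $A$ stands to the left of all of $B$, then $j$ stands to the right of $A$ or to the left
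of $B$. Hence
\begin{equation}\label{sub}
x_{A,B}\,x_{A,j}\,x_{j,B}=x_{A,B}\,(x_{A,j}+x_{j,B}-1).
\end{equation}
A total order has no cycle, so $x_{13}x_{24}(1-x_{14})(1-x_{23})$ and
$x_{14}x_{23}(1-x_{13})(1-x_{24})$ vanish. This reads
\begin{equation}\label{square}
x_X+x_Q=x_{Q_{14}}+x_{Q_{23}},\qquad x_Y+x_Q=x_{Q_{13}}+x_{Q_{24}}.
\end{equation}

\begin{lemma}\label{flat}
The functions $x_H$, for $H$ flat of degree $n$, span $\FQSym(n)$.
\end{lemma}

\begin{proof}
A permutation is a product of factors $x_{ij}$ and $1-x_{ij}$, so the monomials in the $x_{ij}$
span. In a monomial, with repetitions allowed, replace a factor $x_{ij}x_{jk}$ by
$x_{ik}(x_{ij}+x_{jk}-1)$, according to (\ref{sub}). Each new monomial has a lower degree, or has
the same degree and a larger sum of the lengths of its edges. So the process stops, and it stops
at flat graphs.
\end{proof}

Let $G$ be a graph on $[n]$, and let $v_1,\ldots,v_n$ be an enumeration of its vertices. Denote by
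$N_i$ the set of neighbours of $v_i$ among $v_1,\ldots,v_{i-1}$. We assume that, for each $i$, the
elements of $N_i$ are all smaller or all larger than $v_i$.

\begin{defi}
We define {\em admissible} graphs inductively, starting from the empty graph. Let $H$ be
admissible on $v_1,\ldots,v_{i-1}$. A {\em rule} selects, for each connected component $B$ of $H$
which meets $N_i$, a nonempty subset of $B\cap N_i$. The admissible extensions of $H$ are obtained
by choosing any set of these components, possibly empty, and joining $v_i$ to all their selected
vertices.
\end{defi}

\begin{lemma}\label{elim}
For any rule and any $H\subseteq G$, the function $x_H$ is an integer combination of functions
$x_{H'}$ with $H'$ admissible. The number of admissible graphs with a given set of isolated
vertices does not depend on the rule.
\end{lemma}

\begin{proof}
An admissible graph is encoded by the successive choices of components. These choices alone
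determine the vertex sets of the components at each stage. This gives the second claim.

Say that $H'$ is {\em finer} than $H$ if each component of $H'$ lies in a component of $H$. We
prove the first claim for graphs $H$ on $v_1,\ldots,v_i$, with all the $H'$ finer than $H$. We use
induction on $i$, and then decreasing induction on the number of components of $H_0=H-v_i$. Let
$y_c$ be the variable of the edge between $v_i$ and $c\in N_i$, and write $x_H=x_{H_0}y_A$, where
$y_A=\prod_{c\in A}y_c$. Expand $x_{H_0}$ by the first induction. The terms with more components
than $H_0$ are covered by the second induction, so we may assume that $H_0$ is admissible.

Let $c\ne d$ in $N_i$ be joined by a path of $H_0$. On the support of $y_c(1-y_d)$, the letter
$v_i$ stands between $c$ and $d$, and the relative position of $c$ and $d$ is fixed. So, for one
of the two directions of the path, its vertices cannot appear in that order. The indicator of
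this impossible event is a product with one factor $x_e$ or $1-x_e$ for each edge $e$ of the path.
Expanding it, we write $x_{H_0}y_c(1-y_d)$ as an integer combination of the $x_{H_1}y_c(1-y_d)$
with $H_1\subsetneq H_0$. By iteration, we may assume that $c$ and $d$ are disconnected in each
$H_1$.

Let $A^*$ be the set of selected vertices of the components which meet $A$. Adding vertices one at
a time, we obtain
$$x_{H_0}y_A\equiv x_{H_0}y_{A\cup A^*}\equiv x_{H_0}y_{A^*}$$
modulo terms $x_{H_1}y_{A_1}$, where $A_1\subseteq A\cup A^*$ and $H_1\subset H_0$ has more
components than $H_0$. These terms are finer than $H$ and are covered by the second induction.
The right-hand side is admissible and finer than $H$.
\end{proof}

For example, take the complete graph with $v_i=i$. A graph with $k$ components has $\binom kj$
admissible extensions with $k-j+1$ components. So the polynomial which counts admissible graphs by
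number of components satisfies $f_{n+1}(q)=qf_n(q+1)$. Hence $f_n(q)=q(q+1)\ldots(q+n-1)$, and
there are $n!$ admissible graphs.

\subsection{The eleven families}\label{eleven}

{\bf Notations.} Given $R\subseteq[n]$, we call the elements of $R$ {\em rows} and the other
vertices {\em columns}. The graph $G_R$ joins each row to all larger columns. Its subgraphs are
flat posets. Each flat poset is, for exactly one $R$, a subgraph of $G_R$ with no isolated
column.\\

{\bf Proof of Theorem \ref{main}, point 1.} We use repeatedly that $n!$ elements which span
$\Z^{n!}$ form a basis.

{\em Forests.} In the last example, select the largest vertex of each component. The admissible
graphs are those in which each vertex has at most one larger neighbour. They are the Hasse graphs
of the posets of $\N(V)$. So $\N(V)$ is basic, and so is its mirror $\N(\Lambda)$.

{\em Plane posets.} Suppose that a natural poset $P$ restricts to $E$ on $i<j<k$. All the elements
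of a saturated chain from $i$ to $k$ are incomparable with $j$, and one of its covers
$i'\prec k'$ satisfies $i'<j<k'$. So $P$ has a convex restriction $E$. Thus $P\in\N(E)$ if and
only if $P$ and its complement in $\{ij\mid i<j\}$ are both transitive, that is, $P$ is the set of
non-inversions of a permutation $\sigma_P$ (compare \cite{BW}). As $x_{P'}(\sigma_P)=1$ exactly
when $P'\subseteq P$, the transition matrix is unitriangular.

{\em Elimination by columns.} Enumerate the rows of $G_R$, and then its columns in increasing
order. A component which meets $N_i$ has all its rows in $N_i$. Below, $a<b<c<d$, where $a,b$ are
rows and $c,d$ are columns.
\begin{itemize}
\item Select all the rows of each component. Then $H$ is admissible if and only if $ac,bc\in H$
implies ($ad\in H\Leftrightarrow bd\in H$). We obtain $\B(Q_{14},Q_{24})$.
\item Select the smallest row. In an admissible graph, a row is not the smallest of its component
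if and only if it shares a column with a smaller row: consider the step at which it ceases to be
the smallest. So $H$ is admissible if and only if it contains no triple $ac,bc,bd$. We obtain
$\B(Q,Q_{14})$.
\item Select the largest row. In the same way, the excluded triple is $ac,bc,ad$. We obtain
$\B(Q,Q_{24})$.
\end{itemize}
These three families span by Lemmas \ref{flat} and \ref{elim}. To count their members, read the
vertices $1,\ldots,n$ in turn. Each is either a new row, or a column joined to a nonempty set of
the existing components. These are the same choices as for the complete graph, so there are $n!$
members.

{\em Elimination by rows.} Now enumerate the columns, and then the rows in increasing order.
\begin{itemize}
\item Select the largest column. As above, the excluded triple is $ac,ad,bc$, and we obtain
$\B(Q,Q_{24})$ again. By Lemma \ref{elim}, {\em every} rule for this enumeration therefore gives
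$n!$ admissible graphs with no isolated column, when $R$ varies.
\item Select all of $B\cap N_i$. In an admissible graph, the largest row of a component is joined
to all larger columns of this component. So two elements of $N_i$ are in the same component if and
only if they share a row. Hence $H$ is admissible if and only if $ac,ad\in H$ implies
($bc\in H\Leftrightarrow bd\in H$). We obtain $\B(Q_{23},Q_{24})$.
\end{itemize}
Taking mirrors gives the three families which involve $Q_{13}$.

{\em The family $\B(X,Y)$.} By (\ref{square}), an occurrence of $X$ or $Y$ can be replaced by
graphs with more edges. So the members contained in $G_R$ span all the $x_H$ with
$H\subseteq G_R$. Given such a member $H$, orient its edges from rows to columns, and the other
edges of $G_R$ from columns to rows. A shortest directed cycle has no chord. It has length $4$,
because the smallest row of a cycle is adjacent in $G_R$ to all the columns of this cycle. But a
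directed $4$-cycle is an occurrence of $X$ or $Y$. So the orientation is acyclic, as observed in
\cite{Po}, and it has a linear extension $\sigma_H$. For $H'\subseteq G_R$, we have
$x_{H'}(\sigma_H)=1$ exactly when $H'\subseteq H$. The members contained in $G_R$ are therefore
independent.

It follows that $\B(X,Y)$ and $\B(Q,Q_{14})$ have the same number of members in each $G_R$, since
both give bases of the same module. By inclusion-exclusion on isolated columns, $\B(X,Y)$ has $n!$
members of degree $n$. They span by Lemma \ref{flat}. \hfill$\Box$\\

For example, in each of the eight flat families, the inverse of $\Theta$ in degree $3$ is:
$$\begin{array}{lll}
(123)\mapsto V+\Lambda-E,&(132)\mapsto E-\Lambda,&(213)\mapsto E-V,\\
(312)\mapsto\{12\}-V,&(231)\mapsto\{23\}-\Lambda,&
(321)\mapsto\emptyset-\{12\}-\{23\}+V+\Lambda-E.
\end{array}$$

\subsection{A continuum of families}

Every rule gives a basis, but this basis is in general not stable under restriction. We obtain
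stability by comparing two columns through the path which joins them. The weight we use follows
the classical Horton--Strahler recursion.

Fix a sequence $\eps=(\eps_p)_{p\ge0}$ of signs, with $\eps_0=1$. Let $H\subseteq G_R$ have no
cycle, and let $v,w$ be columns of the same component. We put $\ell(v,v)=0$. If $v\ne w$, let $a$
be the largest row of the path from $v$ to $w$. Let $c$ and $d$ be its neighbours on this path, on
the sides of $v$ and $w$ respectively. With $p=\ell(c,v)$ and $q=\ell(d,w)$, we put
$$\ell(v,w)=\begin{cases}\max(p,q)&\text{if }p\ne q,\\ p+1&\text{if }p=q,\end{cases}
\qquad v\lhd w\iff(p,\eps_pc)<(q,\eps_qd)\text{ lexicographically}.$$
Exactly one of $v\lhd w$ and $w\lhd v$ holds. Both notions depend only on the path and on the
relative order of its labels.

\begin{defi}
Let $\W_\eps$ be the set of flat posets with no cycle which have the following property. If $bv$
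is an edge, and $w>b$ is another column joined to $v$ by a path whose rows are all smaller than
$b$, then $v\lhd w$.
\end{defi}

This family is stable under restriction. As $\eps_0=1$, it is contained in $\B(Q,Q_{23})$.

\begin{lemma}\label{total}
Let $H\in\W_\eps$ be connected, and let $\Omega$ be the set of its columns which are larger than
all its rows. Then $\lhd$ is a total order on $\Omega$. For $u\unlhd v\lhd w$ in $\Omega$,
\begin{equation}\label{ultra}
\ell(u,v)<\ell(u,w)=\ell(v,w)\qquad\text{or}\qquad\ell(u,v)=\ell(u,w)\ge\ell(v,w)-1.
\end{equation}
\end{lemma}

\begin{proof}
We use induction on the number of rows, the case of a single column being trivial. Let $a$ be the
largest row, $H_i$ the components of $H-a$, and $c_i$ the neighbour of $a$ in $H_i$. By definition
of $\W_\eps$, $c_i$ is the first element of $\Omega_i=\Omega\cap H_i$ for $\lhd$. Put
$\kappa(v)=\ell(c_i,v)$ for $v\in\Omega_i$. By (\ref{ultra}) in $H_i$, the function $\kappa$ is
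non-decreasing on $\Omega_i$. So $\lhd$ sorts $\Omega$ first by $\kappa(v)$, then by
$\eps_{\kappa(v)}c_i$, and then by the order of $\Omega_i$. It is therefore a total order.

Let $v\lhd w$. If $\kappa(v)<\kappa(w)$, then $\ell(v,w)=\kappa(w)$. If $\kappa(v)=\kappa(w)$,
then $\ell(v,w)\le\kappa(w)+1$, with equality if $v$ and $w$ lie in different sets $\Omega_i$.
These facts follow from the definition of $\ell$ for different sets, and from (\ref{ultra}) with
$u=c_i$ otherwise. Now (\ref{ultra}) is clear if $u=v$. If $u\lhd v\lhd w$, there are three cases.
\begin{itemize}
\item If $\kappa(v)<\kappa(w)$, then $\ell(u,v)\le\kappa(w)=\ell(u,w)=\ell(v,w)$.
\item If $\kappa(u)<\kappa(v)=\kappa(w)$, then $\ell(u,v)=\ell(u,w)=\kappa(w)\ge\ell(v,w)-1$.
\item Let the three values be equal to $p$. If $u$ and $w$ lie in the same $\Omega_i$, so does
$v$, and the induction hypothesis applies. Otherwise $\ell(u,w)=p+1$. The two other values of
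$\ell$ are then at most $p+1$, and at least one of them equals $p+1$.
\end{itemize}
In each case (\ref{ultra}) holds.
\end{proof}

\begin{prop}
The families $\W_\eps$ are basic over $\Z$ and pairwise distinct.
\end{prop}

\begin{proof}
In the elimination by rows, select the first element of $B\cap N_i$ for $\lhd$. By
Lemma~\ref{total} and induction, this rule is well defined and its admissible graphs are the
members of $\W_\eps$ contained in $G_R$. So $\W_\eps$ spans, and it has $n!$ members of degree $n$
by section \ref{eleven}.

Let $p\ge1$ be the first index at which $\eps$ and $\eps'$ differ. For $1\le k\le p$, we construct
a path $T_k\in\W_\eps\cap\W_{\eps'}$ whose ends $u<v$ are columns and are its two largest vertices,
such that $\ell(u,v)=k$ and $u\lhd v$ for both sequences. Take $T_1=V$. Given $T_k$, take two
copies of it, with ends $u,v$ and $u',v'$, and join a new row $a$ to $u$ and $u'$. Order the
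vertices as follows: the inner vertices of the first copy, those of the second copy, then
$a,u,u'$, and finally $v,v'$ in either order.

The resulting path lies in both families, since the only new conditions are $u\lhd v$ and
$u'\lhd v'$. Moreover $\ell(v,v')=k+1$, and $v\lhd v'$ holds for $\eps$ if and only if $\eps_k=1$,
whatever the order of the labels of $v$ and $v'$. If $k<p$, we order these two labels according to
$\lhd$ and obtain $T_{k+1}$. If $k=p$, we insert a row just after $u'$ and join it to $v$ only. The
resulting poset belongs to exactly one of $\W_\eps$ and $\W_{\eps'}$.
\end{proof}

There are only countably many labelled posets, so this proves point 2 of Theorem \ref{main}.

\section{Classification of basic families}

In this section, $\C$ is a basic family over $K$, other than the family of total orders.

\subsection{Small degrees}

Two incomparable vertices form a convex subset, and so do the two ends of a cover. Hence $\C$
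contains the antichain of degree $2$, and therefore exactly one of the two chains of degree $2$.
After a possible dualization, all members are natural.

For $m\ge1$, let the {\em diamond} $D_m$ be the poset of degree $m+2$ generated by
$1\prec j\prec m+2$ for $1<j<m+2$. By (\ref{sub}), $x_{D_1}+x_E=x_V+x_\Lambda$, so one of these
four posets is not a member. If a poset $U\in\{V,\Lambda,E\}$ is not a member, then
$\C\subseteq\N(U)$, and so $\C=\N(U)$. {\em Until the end of section \ref{diam}, we assume that
$D_1\notin\C$.}

If $Q\in\C$, then by (\ref{square}) the family $\C$ omits one of $X,Q_{14},Q_{23}$ and one of
$Y,Q_{13},Q_{24}$. If $Q\notin\C$, the difference of the two relations shows that $\C$ also omits
one of these six posets. In both cases $\C$ omits a pair $\pi$, taken from a list of $9+6=15$
pairs. Six of them contain exactly one of $X,Y$, and we call them {\em bad}. The other nine are
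$\{Q,Q_{23}\}$ and the eight pairs of Theorem \ref{main}.

\subsection{Types and defects}

The {\em type} of a flat poset is the word whose $i$-th letter is $\rr$ if $i$ is not maximal,
$\cc$ if $i$ is not minimal, and $\oo$ if $i$ is isolated. Its rows and columns are now the
vertices with letters $\rr$ and $\cc$. Let $\A_\tau$ be the span of the $x_H$ with $H$ of type
$\tau$. The replacement of $X$ and $Y$ by means of (\ref{square}) preserves types, and $\B(X,Y)$
is basic. Hence
$$\FQSym=\bigoplus_\tau\A_\tau.$$
For each vertex $v$, the assignment $x_H\mapsto x_{H-v}$ is a well-defined linear map on
$\A_\tau$. Indeed, it is the restriction of functions to the words which end with $v$ if $v$ is a
column, and to the words which begin with $v$ otherwise.

\begin{defi}
The {\em defect} $\delta(\tau)$ is the codimension in $\A_\tau$ of the span of the flat members of
type $\tau$.
\end{defi}

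The sum of the defects in degree $n$ is the number of non-flat members of degree $n$.

\begin{lemma}\label{tworows}
\begin{enumerate}
\item If $\pi$ is bad, then $\delta(\rr\rr\cc\cc\cc)\ge1$ and $\delta(\rr\rr\rr\cc\cc)\ge1$.
\item Let $\tau$ be a type with no letter $\oo$, which begins with $\rr\rr$ and has $k\ge2$
columns. Suppose that in no member of type $\tau$ is row $1$ or row $2$ joined to all columns.
Then $\delta(\tau)\ge3$, and $\delta(\tau)\ge4$ if $k\ge3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode a poset of type $\rr\rr\cc^k$ by a word of length $k$, writing $\ta,\tb,\tf$ for a column
with neighbourhood $\{1\},\{2\},\{1,2\}$. All words occur except $\ta^k$ and $\tb^k$. We have
$$X=\ta\tb,\quad Y=\tb\ta,\quad Q=\tf\tf,\quad Q_{23}=\ta\tf,\quad Q_{13}=\tb\tf,\quad
Q_{24}=\tf\ta,\quad Q_{14}=\tf\tb.$$
Up to reversal and exchange of $\ta$ and $\tb$, the fifteen pairs fall into six classes. The table
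gives the words with no subword in $\pi$, their number in length $3$, and the number of those of
length $k$ which contain both $\ta$ and $\tb$.
$$\begin{array}{c|c|c|c}
\pi&\text{words}&\text{length }3&\text{with }\ta\text{ and }\tb\\ \hline
\ta\tb,\tb\ta&\{\ta,\tf\}^*\cup\{\tb,\tf\}^*&15&0\\
\ta\tf,\tf\ta&\{\ta,\tb\}^*\cup\{\tb,\tf\}^*&15&2^k-2\\
\ta\tf,\tb\tf&\tf^*\{\ta,\tb\}^*&15&2^{k+1}-2k-2\\
\tf\tf,\ta\tf&\{\ta,\tb\}^*\cup\tb^*\tf\{\ta,\tb\}^*&15&2^{k+1}-k-4\\
\ta\tb,\tb\tf&\{\ta,\tf\}^*\cup\tf^*\tb^*\ta^*&14&k(k-1)/2\\
\tf\tf,\ta\tb&\tb^*\ta^*\text{ with at most one }\tf\text{ inserted}&13&k^2-k-1
\end{array}$$
The first line gives $\dim\A_{\rr\rr\cc^k}=2^{k+1}-3$. The bad pairs are those of the last two
lines, so they force $\delta(\rr\rr\cc\cc\cc)\ge1$. The mirror of a bad pair is bad, and this
proves 1.

For 2, delete all rows except $1$ and $2$, and then project onto $\A_{\rr\rr\cc^k}$. This linear
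map on $\A_\tau$ is onto, since the deleted rows can be joined to the last column. It sends each
member to $0$ or to a word counted in the last column of the table. The entries of that column are
at most $2$ for $k=2$, and at most $2^{k+1}-7$ for $k\ge3$.
\end{proof}

\subsection{Exclusion of diamonds}\label{diam}

\begin{prop}\label{nodiamond}
If $D_1\notin\C$, then all members of $\C$ are flat.
\end{prop}

\begin{proof}
Suppose not. In a natural poset which is not flat, an interval of least size among those with at
least three elements is a diamond. Let $m\ge2$ be minimal with $D_m\in\C$, and put $n=m+2$. Then
$D_m$ is the only non-flat member of degree at most $n$. So, in these degrees, exactly one type
$\tau$ has a nonzero defect; it has degree $n$, and $\delta(\tau)=1$. Let $\beta$ be a nonzero
linear form on $\FQSym(n)$ which vanishes on the flat members. It vanishes on all types other than
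$\tau$. We write $\beta(H)$ for $\beta(x_H)$; note that $\beta(D_m)\ne0$.

Let $A,B$ be nonempty sets. A {\em broom with core} $(A,B)$ is a flat poset in which $a\prec b$
for all $a\in A$, $b\in B$, and every other vertex has neighbourhood $A$, $B$ or $\emptyset$. By
(\ref{sub}), $x_{D_m}$ is a signed sum of the brooms with core $(\{1\},\{n\})$, and these have
distinct types. So $\tau$ begins with $\rr$ and ends with $\cc$, and the broom $P$ with this core
and of type $\tau$ satisfies
$$\beta(P)\ne0.$$
We shall see that $\beta$ creates more defects in higher degrees than non-flat members can make
up for.

\medskip
{\em First step: degree $n+1$.} A non-flat member of degree $n+1$ is either $D_{m+1}$, or consists
of a convex copy of $D_m$ and a minimal or maximal vertex $v$. If $v$ were above the top of $D_m$,
there would be a convex $D_1$. If $v$ is above exactly $j\ge1$ middle vertices, there is a convex
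$D_j$, so $j=m$. The same holds dually. So the possibilities other than $D_{m+1}$ are:
\begin{itemize}
\item $I_v$, in which $v$ is isolated ($1\le v\le n+1$);
\item $V_v$, in which $v$ is above the bottom only ($2\le v\le n+1$);
\item $\Lambda_v$, in which $v$ is below the top only ($1\le v\le n$);
\item the two posets obtained by doubling the top or the bottom. Both contain a convex $Q$.
\end{itemize}
By (\ref{sub}), each of these posets, and $D_{m+1}$, is a combination of brooms with
$A\subseteq\{1,2\}$ and $B\subseteq\{n,n+1\}$. We call such brooms {\em special}. Thus:
\begin{equation}\label{crit}
\text{a linear form which vanishes on flat members and special brooms is zero.}
\end{equation}
For $2\le v\le n$ we have $x_{V_v}+x_{\Lambda_v}-x_{I_v}=x_{D_{m+1}}$. So the number of non-flat
members of degree $n+1$ is at most $2(n-1)+1+4=2n+3$ if $Q\notin\C$, and at most $2n+5$ in any
case.

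Given a type $\tau'$ of degree $n+1$ and a vertex $v$, let $\beta_v$ be the linear form equal to
$H\mapsto\beta(H-v)$ on the type $\tau'$, and to zero on the other types. It vanishes on the flat
members. Inserting one letter in $\tau$ gives $2n+3$ distinct words. Let $\tau'$ be one of the
$2n+1$ such words other than $\cc\tau$ and $\tau\rr$, with the new letter at position $v$. Then
$\beta_v\ne0$, as we see by adding $v$ to $P$, either isolated or joined to a vertex of the core.
So $e(\tau')=\delta(\tau')-1$ is non-negative, and the sum over these $2n+1$ types satisfies
\begin{equation}\label{excess}
\sum e(\tau')\le4,\qquad\text{and}\qquad\sum e(\tau')\le2\ \text{ if }Q\notin\C.
\end{equation}

{\em Second step: $\tau$ has no letter $\oo$.} Suppose that its $j$-th letter is $\oo$. As
$n\ge4$, we may assume $j\le n-2$ by taking mirrors. Replace this letter by $\rr\cc$ to get a type
$\tau'$. The form $\beta_{j+1}$ is nonzero on the poset obtained from $P$ by joining a new column
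$j+1$ to $j$. In a special broom of type $\tau'$, the row $j$ has a neighbour in $\{n,n+1\}$. It
is therefore not isolated after deletion of $j+1$, and $\beta_{j+1}$ vanishes. This contradicts
(\ref{crit}).

\medskip
{\em Third step: free vertices.} Let $R$ be the set of rows of $\tau$. Call $j$ {\em free} if it is
a row with $j\ge3$ or a column with $j\le n-2$. We claim that $\beta(H)=\beta(H')$ whenever
$H,H'\subseteq G_R$ differ only by the neighbourhood of a free vertex $j$, which is nonempty in
both.

Double the $j$-th letter of $\tau$ to get $\tau'$. In a special broom of type $\tau'$, the vertices
$j$ and $j+1$ lie outside the core, so they have the same neighbourhood. By (\ref{crit}),
$\beta_j=\beta_{j+1}$. Now double $j$ in $H$, giving the two copies its neighbourhoods in $H$ and
in $H'$. If the result has type $\tau'$, the claim follows. Otherwise $H$ and $H'$ have an isolated
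vertex, and $\beta(H)=\beta(H')=0$.

\medskip
{\em Fourth step: $\tau$ does not begin with $\rr\cc$.} Suppose that it does. All rows other than
$1$ are free. So $\beta(H)=\beta(P)$ for every $H$ of type $\tau$ in which row $1$ is joined to all
columns, and no such $H$ is a member. Hence Lemma \ref{tworows} applies to $\rr\tau$. It gives
$e(\rr\tau)\ge2$, and $e(\rr\tau)\ge3$ if $\tau$ has at least three columns. There are three cases.

(i) $\tau=\rr\cc^{n-1}$. Then $P$ is a convex restriction of $D_{m+1}$ and of each $V_v$, so these
are not members. At most $2n+3$ non-flat members remain in degree $n+1$. So $\sum e(\tau')\le2$,
whereas $e(\rr\tau)\ge3$.

(ii) $\tau$ has at least two rows and ends with $\cc\cc$. Then $e(\rr\tau)\ge3$. Let $H$ have type
$\tau$, with row $1$ not joined to one of the last two columns. We can isolate this column by
joining each free row to the other one only, so $\beta(H)=0$. For $v\in\{n-1,n,n+1\}$, let $H_v$
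be the poset of type $\tau\cc$ in which row $1$ is joined to all columns except $v$, and the other
rows are joined to the last three columns. For $w\in\{n-1,n,n+1\}$, we get $\beta_w(H_v)\ne0$ if
and only if $w=v$. So $e(\tau\cc)\ge2$, which contradicts (\ref{excess}).

(iii) $\tau$ ends with $\rr\cc$. By mirror symmetry, $e(\tau\cc)\ge2$, and $e(\tau\cc)\ge3$ if
$\tau$ has at least three rows. So (\ref{excess}) forces $\tau=\rr\cc\rr\cc$, with $m=2$ and
$P=\{12,14,34\}\notin\C$. We exclude this in degree $6$.

Fix an ordering of the three blocks $12$, $34$, $56$. Evaluate a function on the eight words
obtained from their concatenation by reversing some of the blocks, and take the alternating sum.
The six orderings give six independent linear forms. They vanish on every poset in which the two
elements of some block are incomparable. So at least six members of degree $6$ contain $12$, $34$
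and $56$.

In such a member, two blocks whose union is convex are either unrelated or form a diamond $D_2$,
because $P\notin\C$. The sets $\{1,2,3,4\}$ and $\{3,4,5,6\}$ are convex.
\begin{itemize}
\item If neither is a diamond, then $\{1,2,5,6\}$ is convex. This leaves two posets.
\item If only the first is a diamond, then $\{1,2,5,6\}$ is a lower ideal. If it were a diamond,
$\{2,4,5,6\}$ would be a convex copy of $P$. This leaves one poset, and the mirror case leaves one
more.
\item If both are diamonds, then $1\prec3\prec5$ and $4\not\prec5$. The interval from $1$ to $5$ is
not $D_1$, so $2\prec5$. This leaves one poset.
\end{itemize}
There are thus at most five such members, a contradiction.

\medskip
{\em Last step.} By the fourth step and its mirror, $\tau$ begins with $\rr\rr$ and ends with
$\cc\cc$.

Suppose first that $n=4$. Then $\C$ omits three of the seven posets of type $\rr\rr\cc\cc$. We
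count the words of length $3$ which avoid them. If $\tf\tf$ is allowed, there are at most $3+6+1$
such words when the omitted words involve three different pairs of letters, and $3+6+2$ otherwise.
If $\tf\tf$ is omitted, there are at most $12$. Indeed, if $\ta\tb$ or $\tb\ta$ is omitted too, the
third omitted word removes at least one of the $13$ words of the table; otherwise there are $8$
words without $\tf$ and at most $4$ with it. So $e(\tau\cc)\ge2$, and $e(\tau\cc)\ge3$ if $Q\in\C$.
The same bounds hold for $e(\rr\tau)$ by mirror symmetry, which contradicts (\ref{excess}).

So $n\ge5$, and the vertices $3,\ldots,n-2$ are free. Suppose that they include a row $a$ and a
column $c>a$. In $P$, change the neighbourhood of $a$ to $\{c\}$, and then that of $c$ to $\{1\}$.
This isolates $a$ without changing $\beta$, which is impossible. So, up to mirror symmetry,
$$\tau=\rr\rr\,\cc^p\,\rr^q\,\cc\cc,\qquad p\ge1,\ q\ge0.$$

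Assume that $Q\notin\C$. For $v\in\{1,2,3\}$, insert in $P$ a row at position $v$, joined to the
last column. Then give the first column the neighbourhood $\{1,2,3\}$ or $\{v\}$. We obtain posets
$H$ and $H'$ of type $\rr\tau$. By the third step, for $w\in\{1,2,3\}$, the difference
$\beta_w(H)-\beta_w(H')$ is $\beta(P)$ if $w=v$, and $0$ otherwise. So $e(\rr\tau)\ge2$, and
$e(\tau\cc)=0$ by (\ref{excess}). The forms $\beta_n$ and $\beta_{n+1}$ of the type $\tau\cc$ are
then proportional. They are equal, since both take the value $\beta(P)$ on $P$ with its last column
doubled. As in the third step, we may now replace the neighbourhood of $n$ in $P$ by $\{1\}$
without changing $\beta$. This isolates row $2$, a contradiction.

Finally, assume that $Q\in\C$. As $\delta(\rr\rr\cc\cc)=0$, the pair $\pi$ is unique. It is not
bad, since at most one type of degree $5$ has a nonzero defect. So $\B(\pi)$ is one of the basic
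families of section \ref{eleven}, and it contains all flat members. Hence exactly one
$P'\in\B(\pi)$ satisfies $\beta(P')\ne0$. Let $w$ be the word in $\ta,\tb,\tf$ which describes the
rows $1,2$ of $P'$, skipping the columns joined to neither. The first $p$ columns are free, and
only the rows $1,2$ precede them. So, by uniqueness of $P'$, none of the first $p$ letters of $w$
can be changed without creating a subword in $\pi$.

If $\pi$ consists of a word and its reverse, $w$ is written in a two-letter alphabet on which there
is no constraint, and its first letter can be changed. If $\pi=\{\tf\ta,\tf\tb\}$, the first letter
can be replaced by either of $\ta,\tb$. The only remaining pair is
$\pi=\{\ta\tf,\tb\tf\}=\{Q_{23},Q_{13}\}$. If $q\ge1$, the mirror argument gives
$\pi=\{Q_{23},Q_{24}\}$, so $q=0$. Thus $w\in\tf^*\{\ta,\tb\}^*$ has length $k=p+2\ge3$. Its
$(p+1)$-th letter is $\tf$, since otherwise its $p$-th letter could be changed. So each row of $P'$
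is joined to exactly the first $k-1$ or $k$ columns. Insert a third row, in any of the three
positions, joined to exactly the first $1$, $k-1$ or $k$ columns. This gives seven distinct posets
of type $\rr\tau$ in $\B(\pi)$, and none of them is a member. So $e(\rr\tau)\ge6$, which
contradicts (\ref{excess}).
\end{proof}

{\bf Proof of Theorem \ref{main}, point 3.} Only the case $D_1\notin\C$ remains. By
Proposition~\ref{nodiamond}, all defects vanish and $\C\subseteq\B(\pi)$. By Lemma \ref{tworows},
$\pi$ is not bad. So either $\pi=\{Q,Q_{23}\}$, or $\B(\pi)$ is basic and $\C=\B(\pi)$.
\hfill$\Box$

\subsection{Products and disjoint unions}

\begin{lemma}\label{union}
A basic family of flat posets which does not contain $Q$ is stable under disjoint unions.
\end{lemma}

\begin{proof}
Let $S_1,\ldots,S_r$ be a partition of a finite totally ordered set, and let $P_i$ be a member on
$S_i$. We first show that some member $M$ satisfies $M|_{S_i}=P_i$ for all $i$. Restrict functions
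to the words which list $S_1$, then $S_2$, and so on. This is a surjection onto
$\bigotimes_i\FQSym(|S_i|)$. It sends each $x_M$ to $0$ or to the basis element
$\bigotimes_ix_{M|_{S_i}}$. So every basis element is reached.

Now let $[n]=S\sqcup T$, and let $P,P'$ be members on $S,T$. Order $[n]\times[k]$
lexicographically. Choose a member $M$ on this set which restricts to $P$ on each $S\times\{i\}$
and to $P'$ on each $T\times\{j\}$. A $4$-cycle in a flat poset is a copy of $Q$, so two vertices
of $M$ have at most one common neighbour. As in \cite{KST}, the resulting inequality
$\sum_v\binom{\deg v}{2}\le\binom{nk}{2}$ shows that $M$ has $O(k^{3/2})$ edges, $n$ being fixed.
For large $k$, there is therefore a pair $(i,j)$ with no edge between $S\times\{i\}$ and
$T\times\{j\}$. The first projection is increasing on the union of these two sets. It identifies
the restriction of $M$ with $P\sqcup P'$.
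\end{proof}

{\bf Proof of Theorem \ref{main}, point 4.} Lemma \ref{union} covers the families contained in
$\B(Q,Q_{23})$. Among the eleven families, all but $\N(E)$ and $\B(X,Y)$ are defined by excluding
connected posets, so they are stable under disjoint unions. The posets $E,X,Y$ are disjoint unions
of edges and single vertices, but they are not products of smaller posets. So $\N(E)$ and $\B(X,Y)$
are stable under products, and not under disjoint unions. In all cases $\C$ spans a graded
connected sub-bialgebra, hence a Hopf subalgebra, on which $\Theta$ is bijective. \hfill$\Box$\\

{\bf Remark.} In degrees at most $5$, the definition of $\W_\eps$ only excludes $Q$ and $Q_{23}$.
So every basic family contained in $\B(Q,Q_{23})$ agrees with this class up to degree $5$. The
class itself is not basic, since it contains both $\W_\eps$ and the hexagon
$\{13,23,25,45,46,16\}$. Hence, apart from total orders, exactly $22$ basic families are defined by
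excluding restrictions with at most five vertices.

\section{Application to Fourier normal ordering}

Let $\Xi$ be a set of letters, with a {\em scale} map $\Xi\to\mathbb{R}$ which takes infinitely
many values. In \cite{FU,U}, a letter is a pair $(i,\xi)$ made of a component of the path and a
frequency, and its scale is $|\xi|$. A word or a finite set of letters is {\em generic} if its
scales are pairwise distinct. A generic set is totally ordered by the scale, so a poset on it is a
labelled poset.

\begin{defi}
A {\em generic character} is a map $\chi$ from generic words to $K$, equal to $1$ on the empty
word, such that $\chi(u)\chi(v)=\sum_{w\in Sh(u,v)}\chi(w)$ whenever $uv$ is generic. Here
$Sh(u,v)$ is the set of shuffles of $u$ and $v$. For a poset $P$ on a generic set, we put
$\bar\chi(P)=\sum_{w\in S_P}\chi(w)$.
\end{defi}

In these terms, Fourier normal ordering builds a character from arbitrary values on heap-ordered
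trees. We can now say which families may replace them.

\begin{prop}
Let $\C$ be a basic family. A generic character $\chi$ is determined by the values of $\bar\chi$ on
the connected members of $\C$ carried by generic sets. These values can be prescribed arbitrarily
if and only if $\C$ is not the family of total orders, $\N(E)$, $\B(X,Y)$, or the dual of one of
the last two.
\end{prop}

\begin{proof}
The linear extensions of a disjoint union are the shuffles of those of its parts, so $\bar\chi$ is
multiplicative on connected components. The components of a member are members, and the members on
a generic set give a basis of the span of its words. This proves the first claim.

By Theorem \ref{main}, the listed families are exactly those which are not stable under disjoint
unions. Suppose that $\C$ is stable, and let $\phi$ be any function on connected members. Extend it
multiplicatively to all members and then linearly, and put
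\begin{equation}\label{fno}
\chi(w)=\phi\big((\Theta|_{K\C})^{-1}(w)\big).
\end{equation}
Let $S,T$ be disjoint sets with a generic union, and let $P,P'$ be members on $S,T$. The shuffle
product of $\Theta(P)$ and $\Theta(P')$ is $\Theta(P\sqcup P')$, and $\chi$ takes the value
$\phi(P)\phi(P')$ on it. By bilinearity, $\chi$ is a generic character.

If $\C$ is not stable, some poset $P\notin\C$ on a generic set has all its components in $\C$.
Prescribe the value $1$ on these components and $0$ on all other connected members. A character
with these values would vanish on every member carried by this set, hence on $P$. But it would also
satisfy $\bar\chi(P)=1$.
\end{proof}

Since $\Theta$ respects coproducts, the convolution of characters can be computed inside $\C$:
$$\overline{\chi*\psi}(P)=\sum_{I\text{ lower ideal of }P}\bar\chi(P|_I)\,\bar\psi(P|_{I^c}).$$
Given data $\phi^t$ depending on time, formula (\ref{fno}) yields characters $\chi^t$. As in
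\cite{FU}, $\chi^t*(\chi^s)^{-1}$ then satisfies the Chen and shuffle relations on generic words.

What changes with the new families is the shape of the integrals that one has to regularize. If $P$
is flat and $R$ is its set of minimal vertices, the other variables can be integrated at once:
$$\bar I^{ts}_\Gamma(P)=\int_{[s,t]^R}\ \prod_{c\notin R}
\Big(\Gamma_c\big(\min_{a\prec c}u_a\big)-\Gamma_c(s)\Big)\prod_{a\in R}d\Gamma_a(u_a).$$
So heap-ordered trees of arbitrary depth can be replaced by integrals with a single level of
nesting, in which each inner factor has a higher frequency than the outer variables on which it
depends. This is an algebraic statement: H\"older estimates still have to be proved for each choice
of the data $\phi^t$.

\end{document}
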